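# The Chas–Sullivan gravity bialgebra conjecture and a gluing law in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chas and Sullivan showed that the string operators $c_2,s_2$ make the reduced equivariant loop homology of an oriented manifold a Lie bialgebra. They conjectured that the operators $c_n,s_n$ give a structure Koszul dual to the positive boundary version of a Frobenius manifold. We construct this structure for every oriented manifold, over every field. It has operations with several inputs and several outputs, and we show that these cannot be omitted. The relations follow from a gluing law for operations parametrized by the homology of mapping class groups of all genera.

## 1. Introduction

Let $M$ be a smooth oriented manifold without boundary, of dimension $d\ge1$. It need not be compact or simply connected. Let $L=C^0(S^1,M)$, where $S^1=\mathbb R/\mathbb Z$, and let $M\subset L$ be the constant loops. Homology has coefficients in an arbitrary field $\Bbbk$ unless stated otherwise. Put
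$$\mathbb H=H^{S^1}_*(L,M),\qquad \mathfrak g_j=\mathbb H_{j+d-1}.$$

For $\Bbbk=\mathbb Q$, Chas and Sullivan [CS2] defined operators $c_n:\mathbb H^{\otimes n}\to\mathbb H$ and $s_n:\mathbb H\to\mathbb H^{\otimes n}$ of degree $n+(1-n)d$. Their main theorem says that $c_2$ and $s_2$ form a Lie bialgebra. Their conjecture asks for the compatibilities between the higher brackets and cobrackets.

### Previous results

- The $c_n$ satisfy Getzler's gravity identities [Ge, CS2, We]. The dual identities for the $s_n$ are stated in [CS2]. Chen and Gan [CG] proved them in a rational algebraic model for closed simply connected $M$.
- For closed $M$ with $d\ge4$, Latschev and Oancea [LO] used Floer theory to construct a BV bialgebra on reduced loop homology, and deduced a Lie bialgebra. Their mixed relations have two inputs and two outputs. They describe this as a first step towards a dioperad.
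- Naef–Willwacher [NW] and Cieliebak–Volkov [CV] compared the bracket and cobracket with algebraic models carrying homotopy Lie bialgebra structures.
- Large families of operations act on Hochschild and cyclic complexes [TZ, Ka]. Merkulov [Me] obtained an action of his gravity properad for closed simply connected $M$ in characteristic zero, through Poincaré duality models.
- Godin [Go] constructed operations of all genera on $H_*(L)$ for closed $M$. Following Sullivan's outline [Su], Drummond-Cole, Poirier and Rounds [DPR] constructed chain-level operations. They deferred composition and the reduced equivariant theory.

I know of no previous proof or disproof of the conjecture.

### The conjectured structure

For nonempty finite sets $I$ of inputs and $O$ of outputs, with $N=|I|+|O|\ge3$, put
$$\mathsf{Hy}(I,O)=H_*(\overline{\mathcal M}_{0,I\sqcup O}).$$
Gluing an output to an input makes this a dioperad. It is the positive boundary version of the genus zero structure in [CS2]. See [Wa, Kh] for this construction on general cyclic operads.

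The dioperad $\mathsf{Hy}$ is generated by the fundamental classes. Indeed, the strata span the homology, and a tree with both kinds of legs can be directed so that no vertex is a source or a sink.

Let $I\sqcup O=S\sqcup S'$ with $|S|,|S'|\ge2$. Write $g_{S\to S'}$ for the two-vertex tree whose edge runs from the vertex with legs $S$ to the vertex with legs $S'$. Set it equal to zero unless $S$ contains an input and $S'$ contains an output. Put
$$T_S=g_{S\to S'}+g_{S'\to S}.$$
Composing fundamental classes along either allowed tree gives the class of the boundary divisor $\delta_S$.

The Koszul dual $\mathsf{Hy}^!$ is defined as in [Gan], with non-binary generators treated as in [Ge]. Up to suspension, it has one odd symmetric generator for each arity $(p,q)$ with $p,q\ge1$ and $p+q\ge3$. Only the parities of degrees matter here. Its relations are the annihilator of the quadratic relations of $\mathsf{Hy}$, namely
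$$\sum_{\{S,S'\}}\varphi([\delta_S])\,T_S=0\quad\text{for every linear map }\varphi:H_{2N-8}(\overline{\mathcal M}_{0,N})\to\Bbbk.\tag{1}$$
Equivalently, (1) says that Gan's cobar construction of $\mathsf{Hy}$ acts, with only the duals of the fundamental classes acting nontrivially.

### New results

**Theorem A.** *For $p,q\ge1$ and $p+q\ge3$ there are operations*
$$c_{p,q}:\mathbb H^{\otimes p}\to\mathbb H^{\otimes q}\quad\text{of degree }1+(p+q-2)(1-d).$$
*On $\mathfrak g$ they are odd, and graded symmetric in the inputs and in the outputs. Up to orientation conventions, $c_{n,1}=c_n$ and $c_{1,n}=s_n$. They satisfy all the relations (1), so $\mathfrak g$ is an algebra over $\mathsf{Hy}^!$.*

*In particular, for $N\ge4$ and every $S\subset I\sqcup O$ with $2\le|S|\le N-1$,*
$$T_S=\sum_{\{i,j\}\subset S}T_{\{i,j\}},\tag{2}$$
*where $T_S=0$ if $|S|=N-1$.*

For $N=4$, the relations (2) are the Jacobi, coJacobi and Drinfeld identities. This case is the Lie bialgebra theorem of [CS2].

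The conjecture also has a narrower reading, in which one dualizes only the subdioperad generated by the fundamental classes with one input or one output. Its quadratic dual is obtained from (1) by setting $c_{p,q}=0$ for $p,q\ge2$. That version is false.

**Theorem B.**

1. *For $M=S^1\times S^2$ and $\Bbbk=\mathbb Q$, we have $s_2\circ c_3\ne0$, and $c_{p,2}\neq0$ for all $p$. The operators $c_n,s_n$ do not extend to any solution of (1) with $c_{2,2}=0$.*
2. *For $M=S^1$ and $\operatorname{char}\Bbbk>0$, every $c_{p,q}$ with $q\ge2$ is nonzero.*

A tree composite with $v$ vertices has degree $v+(p+q-2)(1-d)$. So a nonzero $c_{p,q}$ with $p,q\ge2$ is not a linear combination of tree composites of the $c_n$ and $s_n$.

Theorem A comes from a statement in every genus. A *surface* $\Sigma$ will be compact, connected and oriented, with a marked point on each boundary circle. Its boundary circles are divided into nonempty sets $I$ and $O$. Let $G(\Sigma)$ be its mapping class group relative to the boundary.

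Suppose an interior circle $\kappa$ cuts $\Sigma$ into $\Sigma_1$ and $\Sigma_2$, each containing a boundary circle of $\Sigma$. Put $G_j=G(\Sigma_j)$. The Dehn twist $\tau_\kappa$, with handedness fixed in §4.5, gives a homomorphism $G_2\times\mathbb Z\times G_1\to G(\Sigma)$. For $x_j\in H_*(G_j)$, let $x_2\diamond x_1$ be the image of $x_2\times[S^1]\times x_1$.

**Theorem C.** *For every surface there is a linear map*
$$\Psi:H_*(G(\Sigma))\to\operatorname{Hom}(\mathfrak g^{\otimes I},\mathfrak g^{\otimes O}),$$
*natural under diffeomorphisms. On $\mathbb H$, the degree of $\Psi(x)$ is $|x|+|I|+|O|-1+d\chi(\Sigma)$. Moreover,*
$$\Psi(x_2\diamond x_1)=\Psi(x_2)\circ_\kappa\Psi(x_1)-(-1)^{(|x_1|+1)(|x_2|+1)}\,\Psi(x_1)\circ_\kappa\Psi(x_2).\tag{3}$$
*In the first term $\kappa$ is an output of $\Sigma_1$ and an input of $\Sigma_2$. In the second the roles are reversed. A term is omitted if it would leave a piece without inputs or without outputs.*

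These results concern homology and gluing along one circle. I do not treat multiple gluings, such as the involutivity identity of [CS2], and I do not claim that the positive genus operations are nonzero.

The proof borrows several tools. Weighted arcs and their gluing come from [KLP, Ka], and the surgery argument from Hatcher [Ha]. Capping with Thom classes in place of transversality follows [HW, DPR]. Weights on outputs appear in [Su, LO]. The main step, in §5, cuts the simplex of output weights into two halves, which give the two terms of (3).

## 2. Marking and erasing

All signs follow the Koszul rule. Cap products are left actions, so $(u\cup u')\cap x=u\cap(u'\cap x)$.

Let $e:H_*(L,M)\to\mathbb H$ be the natural map. We need a lift of the transfer to absolute homology. Let $\mathbf D$ be the disc bundle over the Borel construction of $L$ whose circle bundle is $\mathbf S=ES^1\times L$. Let $\mathbf D_0$ be its restriction to $BS^1\times M$. The projection $\mathbf S\to L$ extends over $\mathbf D_0$ by projecting to $M$. Define
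$$m:\mathbb H_j\cong H_{j+2}(\mathbf D,\mathbf S\cup\mathbf D_0)\xrightarrow{\ \partial\ }H_{j+1}(\mathbf S\cup\mathbf D_0)\to H_{j+1}(L).$$
This formalizes the degenerate chain argument of [CS2].

Modulo constant loops, $m$ is the Gysin transfer of the pair $(L,M)$. Hence $em=0$, where we suppress the map $H_*(L)\to H_*(L,M)$.

Over $L$ the bundle is trivial. So $\Delta:=me$ is given on a relative cycle $z$ by
$$\Delta z=\rho_*\big([S^1]\times z+[\mathbb D^2]\times\partial z\big),\tag{4}$$
where $\rho:(S^1\times L)\cup(\mathbb D^2\times M)\to L$ is rotation. On absolute classes this is the usual BV operator.

Let $\epsilon$ be a symbol of degree $-d$, and put $A=\Bbbk\epsilon\otimes H_*(L)$ and $\bar A=\Bbbk\epsilon\otimes H_*(L,M)$. Regard $\mathfrak g$ as the suspension of $\Bbbk\epsilon\otimes\mathbb H$. Then $e:\bar A\to\mathfrak g$ has degree $1$, $m:\mathfrak g\to A$ has degree $0$, and still $me=\Delta$.

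## 3. Operations from constraints

Fix an embedding $M\subset\mathbb R^\nu$ and a tubular retraction onto $M$.

For a space $X$ with subspaces $X_o$, $o\in O$, let $\bar H_*(X)$ be the homology of $C_*(X)/\sum_oC_*(X_o)$. In $L^O$, the $o$-th subspace is where the $o$-th loop is constant. Thus $\bar H_*(L^O)=H_*(L,M)^{\otimes O}$.

A *base* is a compact polyhedron $B$ with subpolyhedra $B_o$. Spaces over $B$ inherit subspaces by taking preimages. Put $X=B\times L^I$.

**Definition.** A *datum* $(V,\sigma,E,f)$ over $B$ consists of:

- a real vector bundle $V$ on $B$, and a continuous section $\sigma$ of its pullback to $X$, with zero set $Z$;
- an oriented subbundle $E\subset V|_Z$ of fixed rank;
- a continuous map $f:Z\to L^O$ whose component $f_o$ takes values in constant loops over $B_o$.

We require *tangency*: for every $z\in Z$ and $\varepsilon>0$, in a local trivialization of $V$,
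$$\operatorname{dist}(\sigma(x),E_z)\le\varepsilon|\sigma(x)|\quad\text{for all }x\text{ near }z.$$

**The Thom class.** Near $Z$, choose an oriented bundle $\tilde E$ and a bundle map $\pi:V\to\tilde E$ restricting to an oriented isomorphism $E\to\tilde E|_Z$. This is possible because $X$ is metrizable and oriented Grassmannians are ANRs: extend $E$ as a subbundle and project orthogonally.

By tangency, $|\pi\sigma|\ge C|\sigma|$ near each point of $Z$, for some $C>0$. So on a neighbourhood of $Z$, the section $\pi\sigma$ vanishes exactly on $Z$. Pulling back the Thom class and using excision gives
$$u\in H^{\operatorname{rk}E}(X,X\setminus Z).$$
For a second choice, the induced isomorphism $\tilde E|_Z\cong\tilde E'|_Z$ extends near $Z$. The estimate then holds uniformly along the linear homotopy from $\pi$ to $\pi'$. So $u$ is independent of choices.

**The extension of $f$.** Write a loop in $\mathbb R^\nu$ as its initial point plus a loop based at the origin. For $f_o$, the second summand vanishes on $Z\cap X_o$. Extend it by zero over $X_o$. Then extend both summands to $X$ by Dugundji's theorem and apply the tubular retraction.

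This gives an extension $\tilde f:U\to L^O$ to an open neighbourhood $U$ of $Z$, respecting the distinguished subspaces. By linear interpolation and retraction, any two such extensions are homotopic near $Z$ through such extensions.

**The operation.** Chains subordinate to the cover $\{U,X\setminus Z\}$ compute $\bar H_*(X)$. Capping them with a relative cocycle representing $u$ gives a map $\bar H_*(X)\to\bar H_{*-|u|}(U)$. For $z\in\bar H_*(B)$ and $a\in H_*(L)^{\otimes I}$, define
$$\operatorname{Op}(z)(a)=\tilde f_*\big(u\cap(z\times a)\big).$$
This is linear in $z$ and natural under maps of bases. In particular it is invariant under homotopies of data. If $B_\kappa=\emptyset$, the output $\kappa$ can be kept in absolute homology.

### Composition

Take data $(V_j,\sigma_j,E_j,f_j)$ over $B_j$, for $j=1,2$. Let $\kappa$ be an output of the first, with $B_{1,\kappa}=\emptyset$, and an input of the second. Let $X$ be the product of $B_2\times B_1$ with the loop spaces of the remaining inputs. Let $Z_1\subset X$ be the zero set of $\sigma_1$. Let $F:Z_1\to X_2$ feed $f_{1,\kappa}$ into the input $\kappa$.

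A datum $(V,\sigma,E,f)$ over $B_2\times B_1$ is a *composite* of the two if there is an exact sequence $0\to V_2\to V\to V_1\to0$ such that:

- **(a)** $\sigma$ maps to $\sigma_1$, and $\sigma=\sigma_2F$ on $Z_1$;
- **(b)** over $Z$, the sequence restricts to an exact sequence of oriented bundles $0\to F^*E_2\to E\to E_1\to0$;
- **(c)** $f$ is homotopic to $(f_2F,(f_{1,o})_{o\ne\kappa})$, respecting the distinguished subspaces.

**Lemma 1.** *For a composite, $\operatorname{Op}(z_2\times z_1)=(-1)^{|u_1||z_2|}\operatorname{Op}(z_2)\circ_\kappa\operatorname{Op}(z_1)$.*

*Proof.* Extend $F$ near $Z_1$ using $\tilde f_1$, and choose a projection $\ell:V\to V_2$. By (b), the map $(\pi_2\ell,\pi_1):V\to F^*\tilde E_2\oplus\tilde E_1$ may be used to define $u$. The resulting section is $(\pi_2\ell\sigma,\pi_1\sigma_1)$.

Near $Z$, the second component vanishes only on $Z_1$, and there $\ell\sigma=\sigma_2F$ by (a). So the linear homotopy to $(\pi_2\sigma_2F,\pi_1\sigma_1)$ has zero set $Z$ throughout. Hence $u=F^*u_2\cup u_1$.

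The homotopy in (c) extends near $Z\times[0,1]$ by the construction of $\tilde f$. So we may compute with the map $(\tilde f_2F,(\tilde f_{1,o})_{o\neq\kappa})$. The formula now follows from associativity and naturality of the cap product. The sign comes from moving $u_1$ past $z_2$. ∎

### Rotation

Given a datum over $B$ and an output $\kappa$, put
$$B^\sharp=(S^1\times B)\cup(\mathbb D^2\times B_\kappa).$$
Set $B^\sharp_\kappa=\emptyset$, and let the other $B^\sharp_o$ be the preimages of the $B_o$. Pull back the datum, and rotate $f_\kappa$ by the $S^1$ coordinate. This extends over the disc because $f_\kappa$ is a constant loop over $B_\kappa$. We call the result the *rotated datum*.

For a relative cycle $z$, write $\partial z=z_\kappa+z'$ with $z_\kappa\in C_*(B_\kappa)$ and $z'\in\sum_{o\ne\kappa}C_*(B_o)$. Put
$$z^\sharp=[S^1]\times z+[\mathbb D^2]\times z_\kappa.$$

**Lemma 2.** *$\operatorname{Op}(z^\sharp)=(-1)^{|u|}\Delta_\kappa\operatorname{Op}(z)$, where $\Delta_\kappa$ is $\Delta$ applied to the output $\kappa$.*

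*Proof.* The map $z\mapsto z^\sharp$ is the cross product with $[\mathbb D^2]$ followed by a connecting homomorphism. It is natural, and it applies equally to $X$, $U$ and $L^O$. The Thom class of the rotated datum is pulled back from $X$. So capping with it commutes with $\sharp$ up to $(-1)^{|u|}$. As the extended output map we may take $\rho_\kappa\circ(\mathrm{id}\times\tilde f)$. Now apply (4). ∎

## 4. Arc diagrams

### 4.1. The space of diagrams

Give the outputs of $\Sigma$ the boundary orientation and the inputs the opposite one. An *arc* is a properly embedded path from an input to an output, avoiding the marked points. Isotopies also avoid the marked points.

A *weighted system* is a finite set of disjoint arcs with weights $\ge0$, such that the weights at each input sum to $1$. A *diagram* is a weighted system up to three moves: ambient isotopy, deleting arcs of weight zero, and splitting an arc into parallel copies of the same total weight. Let $w_o$ be the total weight at the output $o$.

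We use three standard facts about arcs [FM, Ha]. Disjoint isotopic arcs are parallel. A system of disjoint non-isotopic arcs is determined up to ambient isotopy by its isotopy classes. Finitely many classes can be represented simultaneously so that any two admitting disjoint representatives are disjoint.

The diagrams therefore form a cell complex $\mathcal D(\Sigma)$ on which $G(\Sigma)$ acts. A closed cell is the product of simplices of all weightings of one system of non-isotopic arcs. For $\emptyset\ne O'\subset O$, let $\mathcal D_{O'}$ be the subcomplex where $w_o=0$ for all $o\notin O'$.

**Lemma 3.** *$\mathcal D_{O'}$ is contractible.*

*Proof.* Fix $o\in O'$ and disjoint arcs $\beta_i$ from each input $i$ to $o$. With weights $1$ they form a diagram $\beta$.

A map from a sphere to $\mathcal D_{O'}$ involves finitely many classes of arcs. Choose representatives so that arcs occurring together are disjoint, and put them in general position with the $\beta_i$. The map is now given by continuous weights on a finite set of actual arcs.

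Suppose some $\beta_i$ is crossed. Take the crossing nearest to $o$, and let $\alpha$ be the arc through it. Let $\alpha'$ run parallel to $\alpha$ from its input to this crossing, on the side where $\beta_i$ continues to $o$, and then parallel to $\beta_i$ until it reaches $o$.

The last segment of $\beta_i$ has no other crossings. So $\alpha'$ is embedded, and it is disjoint from $\alpha$ and from every arc of our set that is disjoint from $\alpha$. It starts on the same input as $\alpha$. Moving the weight of $\alpha$ linearly to $\alpha'$ is thus a homotopy in $\mathcal D_{O'}$, and it lowers the number of crossings.

When no crossings remain, interpolate linearly to $\beta$. ∎

### 4.2. The datum of a family

Fix a weighted system and $\gamma=(\gamma_i)\in L^I$. At each input, read the arcs in order from the marked point. Assign to them consecutive intervals $J_\alpha\subset[0,1]$ whose lengths are the weights.

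The arcs cut $\Sigma$ into *regions* and its boundary into *gaps*. Every region contains an input gap. A gap $g$ on the input $i$ determines a point $x_g\in S^1$, the common endpoint of the adjacent intervals. Put $\gamma(g)=\gamma_i(x_g)$.

Let $W=H_1(\Sigma,\partial_{\rm in}\Sigma;\mathbb R)$, which has dimension $-\chi(\Sigma)$. An arc is acyclic relative to its input end, so Mayer–Vietoris gives
$$W=\bigoplus_RW_R,\qquad W_R=H_1(R,\text{input gaps of }R;\mathbb R).$$
Define $\sigma\in\operatorname{Hom}(W,\mathbb R^\nu)$ by
$$\sigma(\xi)=\sum_gn_g\,\gamma(g)\qquad\text{for }\xi\in W_R\text{ with }\partial\xi=\sum_gn_g[g].$$
The boundary map sends $W_R$ onto the combinations of input gaps with coefficient sum zero. So $\sigma=0$ exactly when, in each region $R$, all the $\gamma(g)$ equal one point $\gamma(R)$. In that case put
$$E=\bigoplus_R\operatorname{Hom}(W_R,T_{\gamma(R)}M).$$

An ordered basis of $W$ adapted to the decomposition identifies $E$ with an ordered sum of tangent spaces. A change of adapted basis changes the orientation by $(\operatorname{sign}\det)^d$. So an orientation of $W$ orients $E$.

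Still assuming $\sigma=0$, let $f_o$ be the concatenation of the paths $\gamma|_{J_\alpha}$ over the arcs ending at $o$. Take them in order from the marked point, and rescale to total duration $1$. Consecutive paths meet at $\gamma(R)$, where $R$ contains the output gap between the two arcs. If $w_o=0$, let $f_o$ be the constant loop at $\gamma(R)$, for any region $R$ adjacent to $o$.

These definitions depend only on the diagram. Deleting an arc of weight zero merges gaps with the same position. Splitting an arc adds a rectangle with $W_R=0$.

A *family* over a base $B$ is a $G(\Sigma)$-equivariant map $\tilde B\to\mathcal D(\Sigma)$ from a principal $G(\Sigma)$-covering, such that $w_o=0$ over $B_o$. Let $V$ be the associated bundle with fibre $\operatorname{Hom}(W,\mathbb R^\nu)$. The group preserves the orientation of $W$, by §4.3 below.

**Lemma 4.** *For every family, $(V,\sigma,E,f)$ is a datum.*

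*Proof.* Locally the family lies in finitely many closed cells, so it suffices to work in one. There $\sigma$ and the oriented subspace $E$ are visibly continuous. The map $f$ is continuous because rescaled concatenation is continuous in the paths and their durations, provided every path of duration zero is constant.

For tangency, let $z\in Z$. If $g,g'$ lie in one region $R$, then $|\gamma(g)-\gamma(g')|\le C|\sigma|$. Near $z$, this difference is a secant of $M$ with endpoints close to the value of $\gamma(R)$ at $z$. Its component normal to the tangent space at that point is therefore $o(|\sigma|)$. Each $\sigma(\xi)$ with $\xi\in W_R$ is a fixed linear combination of such secants. ∎

### 4.3. Signs

Choose $i_0\in I$ and $o_0\in O$. A basis of $W$ consists of:

- paths $\xi_i$ from $i_0$ to $i$, for $i\ne i_0$;
- the output circles $\eta_o$, for $o\ne o_0$;
- curves $a_j,b_j$ forming a symplectic basis for the capped-off surface.

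Changing the paths or the symplectic basis has determinant $1$. In particular $G(\Sigma)$ preserves the orientation of $W$.

Introduce a symbol $u_\xi$ of parity $d$ for each basis vector $\xi$. A product of all these symbols denotes the Thom class $u$ for that ordering of the basis. Let $\epsilon_i^*$ remove the symbol $\epsilon$ at the input $i$, and let $\epsilon_o$ insert it at the output $o$. Put
$$\mathbf u=(\epsilon_{o_0}\epsilon^*_{i_0})\prod_{i\ne i_0}(\epsilon_i^*u_{\xi_i})\prod_{o\ne o_0}(\epsilon_ou_{\eta_o})\prod_j(u_{a_j}u_{b_j}).\tag{5}$$
Every bracket is even, so their order is irrelevant.

Changing $o_0$ gives a basis change of determinant $-1$, because $\sum_o\eta_o=0$. It also swaps two $\epsilon$ symbols. The two signs $(-1)^d$ cancel. The same happens when $i_0$ is changed. Thus $\mathbf u$ is canonical.

From now on we use $\mathbf u$ in place of $u$. Then $\operatorname{Op}(z):A^{\otimes I}\to\bar A^{\otimes O}$ has the parity of $z$. Since $\mathbf u$ is even, Lemma 2 holds without its sign.

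### 4.4. Gluing

Let $\Sigma$ be obtained by gluing an output $\kappa$ of $\Sigma_1$ to an input of $\Sigma_2$, matching marked points. For diagrams $D_j$ on $\Sigma_j$, define $D_2\circ D_1$ as follows. Multiply the weights of the arcs of $D_2$ starting on $\kappa$ by $w_\kappa=w_\kappa(D_1)$. Split arcs on both sides until they match along $\kappa$, in order and with equal weights. Then join them.

If $w_\kappa=0$, the arcs of $D_2$ starting on $\kappa$ disappear. We can still match them with arcs of weight zero added to $D_1$, since the region containing $\kappa$ has an input gap.

Gluing is equivariant. It is also continuous: on a product of cells, the weight of a joined arc is the overlap of two continuously varying intervals.

**Lemma 5.** *The datum of a glued family $D_2\circ D_1$ satisfies (a)–(c), and $\mathbf u=\mathbf u_2\mathbf u_1$. Hence Lemma 1 holds for it without a sign.*

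*Proof.* The triple $(\Sigma,\Sigma_1\cup\partial_{\rm in}\Sigma,\partial_{\rm in}\Sigma)$ gives an exact sequence
$$0\to W_1\to W\to W_2\to0.$$
Applying $\operatorname{Hom}(-,\mathbb R^\nu)$ gives the sequence of bundles $V_2,V,V_1$.

Use matched representatives. Each region $R$ of $\Sigma$ is a union of regions $R_1$ of $\Sigma_1$ and $R_2$ of $\Sigma_2$, glued along gaps on $\kappa$. The sequence above is the direct sum over $R$ of the sequences
$$0\to\bigoplus_{R_1\subset R}W_{R_1}\to W_R\to\bigoplus_{R_2\subset R}W_{R_2}\to0.\tag{6}$$

(a) Clearly $\sigma|_{W_1}=\sigma_1$. Suppose $\sigma_1=0$. At a gap on $\kappa$, the loop $f_{1,\kappa}$ has the value $\gamma(R_1)$ of the adjacent region. Cut a relative cycle in $R$ into its parts in $\Sigma_1$ and $\Sigma_2$, and evaluate their boundaries using these values. The first part contributes zero. The second contributes $\sigma_2F$.

(b) On $Z$, all the regions making up $R$ have the value $\gamma(R)$. Apply $\operatorname{Hom}(-,T_{\gamma(R)}M)$ to (6). Orientations agree if $W$ is oriented by lifts of an oriented basis of $W_2$, followed by an oriented basis of $W_1$.

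(c) The outputs on $\Sigma_1$ agree exactly. For an output $o$ on $\Sigma_2$, both $f_o$ and $(f_2F)_o$ concatenate the same paths, one for each arc of $D_2$ ending at $o$. For arcs starting on $\kappa$, the durations differ by the factor $w_\kappa$. Move this factor linearly to $1$. This homotopy is unaffected by splitting arcs. It is continuous because $f_{1,\kappa}$ is constant when $w_\kappa=0$. It consists of constant loops when $w_o(D_2)=0$.

For the signs, choose $\kappa$ as the distinguished output of $\Sigma_1$ and the distinguished input of $\Sigma_2$ in (5). The basis of $W_1$, together with suitable lifts of the basis of $W_2$, is then a basis of $W$ of the prescribed kind. Since $(\epsilon_{o_0}\epsilon_\kappa^*)(\epsilon_\kappa\epsilon_{i_0}^*)=\epsilon_{o_0}\epsilon^*_{i_0}$, we get $\mathbf u=\mathbf u_2\mathbf u_1$. The sign in Lemma 1 disappears because $\mathbf u_1$ is even. ∎

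### 4.5. Twisting

The arcs on an annulus form a sequence $(\alpha_n)_{n\in\mathbb Z}$ in which consecutive arcs are disjoint. Put
$$Q_{n+\theta}=(1-\theta)\alpha_n+\theta\alpha_{n+1}\qquad(0\le\theta\le1).$$
The two arcs occur in opposite orders at the two ends. So we can number them such that $Q_\theta$ sends $\gamma$ to $\gamma(\cdot+\theta)$. Then $Q_{\theta+1}$ is the image of $Q_\theta$ under a Dehn twist, and this fixes our handedness.

Define $D_2\circ_\theta D_1=D_2\circ(Q_\theta\circ D_1)$. Then
$$D_2\circ_{\theta+1}D_1=\tau_\kappa(D_2\circ_\theta D_1).$$
The handedness of a twist depends only on the orientation of the surface. So the same $\tau_\kappa$ occurs when we glue from $\Sigma_2$ to $\Sigma_1$.

The annulus has $W=0$. Thus $Q_\theta\circ D_1$ has the same $\sigma$ and $E$ as $D_1$, with the output $\kappa$ rotated by $\theta$.

## 5. Proof of Theorem C

### 5.1. Definition of $\Psi$

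Let $P(O)$ be the simplex with barycentric coordinates $t_o$, $o\in O$. Let $K$ be a compact polyhedron with a principal $G(\Sigma)$-covering. An *admissible family* is a family over $B=P(O)\times K$, with $B_o=\{t_o=0\}$. In other words, the part over each face $P(O')$ must map into $\mathcal D_{O'}$.

By Lemma 3, admissible families can be built one cell $P(O')\times(\text{cell of }K)$ at a time, extending over one lift and then by equivariance. So they exist, extend from subcomplexes, and are unique up to homotopy.

Order the outputs as $o_0,\dots,o_k$, and orient $P(O)$ by $(t_{o_1},\dots,t_{o_k})$. Let $e_o$ be $e$ applied to the factor $o$. Represent $x\in H_*(G(\Sigma))$ by a class in some $K$, and define
$$\Psi(x)=e_O\circ\operatorname{Op}([P(O)]\times x)\circ m^{\otimes I},\qquad e_O=e_{o_0}e_{o_k}\cdots e_{o_1}.\tag{7}$$

The $e_o$ anticommute, so reordering changes $e_O$ and $[P(O)]$ by the same sign. Any two representatives of $x$ become equal in a finite subcomplex of $BG(\Sigma)$. Naturality and homotopy invariance of $\operatorname{Op}$ now show that $\Psi$ is well defined, linear, and natural under diffeomorphisms.

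Since $\operatorname{rk}E=-d\chi(\Sigma)$, the degree is as stated. On $\mathfrak g$, the parity of $\Psi(x)$ is $|x|+1$.

### 5.2. An admissible family for $x_2\diamond x_1$

Let $I_j$ and $O_j$ be the inputs and outputs of $\Sigma$ lying on $\Sigma_j$. First assume that all four sets are nonempty. Let $K_j$ carry $x_j$. Then $K=K_2\times S^1\times K_1$ carries $x_2\diamond x_1$.

Choose admissible families $D_2^+$ on $\Sigma_2$ and $D_1^-$ on $\Sigma_1$, each with $\kappa$ as an input. Delete their arcs starting on $\kappa$, and regard $\kappa$ as an output of weight zero. This gives families $D_2^0$ and $D_1^0$ over the faces $P(O_j)\subset P(\kappa\sqcup O_j)$. Extend them to admissible families $D_2^-$ and $D_1^+$ with $\kappa$ as an output.

Write $t(O_j)=\sum_{o\in O_j}t_o$. Cut $P(O)$ into the halves
$$P^+=\{t(O_1)\le\tfrac12\},\qquad P^-=\{t(O_2)\le\tfrac12\},$$
which meet in a wall $P^0$. There is a homeomorphism
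$$P^+\cong P(O_2)\times P(\kappa\sqcup O_1),\qquad t\mapsto\Big(\frac{t|_{O_2}}{t(O_2)},\ \big(1-2t(O_1),\,2t|_{O_1}\big)\Big),\tag{8}$$
and a symmetric one for $P^-$.

Use $D_2^+\circ_\theta D_1^+$ over $P^+$ and $D_1^-\circ_\theta D_2^-$ over $P^-$. Here $\theta\in\mathbb R$ covers the circle factor of $K$. On the wall, both equal $D_1^0\sqcup D_2^0$. The homeomorphisms preserve each condition $t_o=0$. So we have an admissible family over $P(O)\times K$.

### 5.3. Capping along the wall

On the wall the diagram is independent of $\theta$, but $V$ may have monodromy around $S^1$. The twist $\tau_\kappa$ acts on $W$ by $1+\mathsf n$, where
$$\mathsf n\xi=\pm(\xi\cdot\kappa)[\kappa].$$
We have $\mathsf n^2=0$, and $\mathsf n$ commutes with $G_1\times G_2$. So $v\mapsto v\circ(1+\theta\mathsf n)$ identifies $V$ with a bundle pulled back from $K_2\times K_1$. We transport the datum by this isomorphism and make two observations.

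First, $1+\theta\mathsf n$ induces the identity on $W_1$ and on $W_2$, for either direction of gluing. So conditions (a)–(c) still hold over each half.

Second, suppose a diagram misses $\kappa$. Then $\kappa$ lies in one region $R$. The map $\mathsf n$ preserves $W_R$ and kills the other summands. Also $\sigma\circ\mathsf n=0$, because $\kappa$ is a closed curve. So the isomorphism fixes $\sigma$ and preserves $E$. It preserves the orientation of $E$ by continuity in $\theta$.

Over $P^0$ the datum is therefore independent of $\theta$. It extends to the base
$$\hat B=\big(P(O)\times K_2\times S^1\times K_1\big)\cup\big(P^0\times K_2\times\mathbb D^2\times K_1\big).$$
In $\bar H_*(\hat B)$ we have
$$[P(O)]\times x_2\times[S^1]\times x_1=z^++z^-.$$
Here $z^\pm$ is the part over $P^\pm$, capped along the wall by the disc. The two caps cancel because the halves induce opposite orientations on $P^0$.

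Under (8), the part of $\hat B$ over $P^+$ is $B_2\times B_1^\sharp$, where $B_j$ is the base of $D_j^+$. Its datum is a composite of the datum of $D_2^+$ and the rotated datum of $D_1^+$. Over the circle this is Lemma 5. Over the cap it holds because all the objects in (a)–(c), including the homotopy, are independent of $\theta$ on the wall.

### 5.4. The two terms

Order $O_2=(o_0,\dots,o_k)$ and $O_1=(o_{k+1},\dots,o_{k+l})$. Put $\kappa$ first among the outputs of $\Sigma_1$. In the resulting coordinates, (8) has a block triangular derivative with positive diagonal, so it preserves orientation.

Let $z_2=[P(O_2)]\times x_2$ and $z_1=[P(\kappa\sqcup O_1)]\times x_1$. Moving the $l$-dimensional simplex past $x_2\times[S^1]$ gives
$$z_2\times z_1^\sharp=(-1)^{l(|x_2|+1)}z^+.$$
By Lemmas 1, 2 and 5,
$$\operatorname{Op}(z_2)\,\Delta_\kappa\operatorname{Op}(z_1)=(-1)^{l(|x_2|+1)}\operatorname{Op}(z^+).$$
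On the other hand, (7) and $me=\Delta$ give
$$\begin{aligned}
\Psi(x_2)\circ_\kappa\Psi(x_1)
&=e_{o_0}e_{o_k}\cdots e_{o_1}\operatorname{Op}(z_2)\,\Delta_\kappa\,e_{o_{k+l}}\cdots e_{o_{k+1}}\operatorname{Op}(z_1)\,m^{\otimes I}\\
&=(-1)^{l(|x_2|+1)}\,e_O\operatorname{Op}(z_2)\,\Delta_\kappa\operatorname{Op}(z_1)\,m^{\otimes I}\\
&=e_O\operatorname{Op}(z^+)\,m^{\otimes I}.
\end{aligned}$$
In the second line we moved $l$ odd maps past an operator of parity $k+(k+|x_2|)+1$. So $z^+$ gives the first term of (3).

Reordering $x_2\times[S^1]\times x_1$ as $x_1\times[S^1]\times x_2$ has sign $-(-1)^{(|x_1|+1)(|x_2|+1)}$. The same calculation with the indices exchanged shows that $z^-$ gives the second term.

### 5.5. The remaining cases

If one of $I_1,I_2,O_1,O_2$ is empty, exactly one term of (3) is allowed. By symmetry assume it is the first. Then $I_1$ and $O_2$ are nonempty. Choose any admissible $D_1^+$ and $D_2^+$.

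If $O_1=\emptyset$, use $D_2^+\circ_\theta D_1^+$ over all of $P(O)$. There is no wall, and §5.4 applies with $l=0$.

Otherwise $O_1\ne\emptyset$ and $I_2=\emptyset$. Define the family over $P^+$ as before. On the wall it equals $D_1^+(t|_{O_1}/t(O_1))$, with no arcs in $\Sigma_2$. Use this same formula over $P^-$. These diagrams miss $\kappa$, so by §5.3 the datum extends over $P^-\times K_2\times\mathbb D^2\times K_1$. There $z^-$ is a relative boundary, so only $z^+$ contributes. ∎

## 6. Proof of Theorem A

Let $\Sigma$ have genus zero, $p$ inputs and $q$ outputs. Define $c_{p,q}=\Psi(1)$, where $1\in H_0(G(\Sigma))$. It is odd on $\mathfrak g$ and has the stated degree. Every permutation of the inputs or of the outputs is realized by a diffeomorphism, so it is symmetric.

**Comparison with $c_n$ and $s_n$.** For $q=1$, use the diagram with one arc from each input. It has one region. The set $Z$ consists of the loops with a common base point, $u$ is the pullback of the Thom class of the diagonal $M\subset M^p$, and $f$ is concatenation. So, up to orientation conventions, $\operatorname{Op}$ is the $p$-fold loop product $\mu_p$ of [CS1].

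For $p=1$, use one arc to each output, with weights $t_1,\dots,t_q$. This family is admissible and again has one region. The set $Z$ is given by
$$\gamma(0)=\gamma(t_1)=\cdots=\gamma(t_1+\cdots+t_{q-1}).$$
The class $u$ is pulled back from the diagonal $M\subset M^q$, and $f$ cuts $\gamma$ into $q$ loops. Call this operation $\lambda_q$. For $q=2$ it is the Sullivan–Goresky–Hingston coproduct [GH, HW].

Gluing these two families gives an admissible family for general $(p,q)$. By Lemmas 1 and 5,
$$c_{p,q}=\pm\,e^{\otimes q}\circ\lambda_q\circ\mu_p\circ m^{\otimes p}.\tag{9}$$
The map $m$ moves a base point around each input circle, and $e$ forgets base points. For transversal families, capping with $u$ is restriction to the coincidence locus. Thus $c_{n,1}$ and $c_{1,n}$ are the operators of Diagrams I and II of [CS2].

**The relations.** Let $N=p+q\ge4$, and let $\kappa$ separate $S$ from $S'$. We have $1\diamond1=[\tau_\kappa]\in H_1(G(\Sigma))$. If $|S|,|S'|\ge2$, then (3) reads
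$$\Psi([\tau_\kappa])=T_S.$$
For an annulus, $\Psi(1)=em=0$. So (3) also shows that $\Psi$ kills the twists about boundary circles.

The quotient of $G(\Sigma)$ by the boundary twists is $\pi_1(\mathcal M_{0,N})$. Under this identification $\tau_\kappa$ is a meridian of $\delta_S$, with the same orientation convention for every $S$. Hence $\Psi$ induces a linear map on $H_1(\mathcal M_{0,N})$ sending the meridian of $\delta_S$ to $T_S$.

The $\delta_S$ are the irreducible components of the boundary of $\overline{\mathcal M}_{0,N}$. By Lefschetz duality, the exact sequence of the pair $(\overline{\mathcal M}_{0,N},\mathcal M_{0,N})$ contains
$$H_2(\overline{\mathcal M}_{0,N})\to\bigoplus_{\{S,S'\}}\Bbbk\to H_1(\mathcal M_{0,N}).$$
The first map records intersection numbers with the $\delta_S$. The second sends basis vectors to meridians.

By Poincaré duality, the functionals $\varphi$ in (1) are exactly the intersection pairings with classes in $H_2$. So the coefficient vectors in (1) are exactly the linear relations among the meridians. Applying $\Psi$ proves (1).

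Finally, in the abelianized pure braid group, the full twist on the strands $S$ is the sum of the twists on pairs of strands in $S$. So (2) is one of the relations (1). ∎

## 7. Proof of Theorem B

We compute with (9) in unshifted degrees. Signs will not matter.

Let $a_n\in H_0(LS^1)$ be the class of the loop $t\mapsto nt$. Let $b_n\in H_1(LS^1)$ be the class of the family $t\mapsto r+nt$, $r\in S^1$. Directly from the definitions,
$$\Delta a_n=nb_n,\qquad b_nb_{n'}=\pm b_{n+n'},\qquad a_0b_n=\pm a_n,\qquad a_0a_n=0.$$
The class $b_0$ is the unit, up to sign.

**Part 1.** Let $y\in H_1(LS^2)$ be the family of based loops that sweeps out $S^2$ once. The group $H_2(LS^2;\mathbb Q)$ is spanned by the class $[S^2]$ of constant loops, as the Sullivan model shows. Evaluation at the base point sends $\Delta y$ to $\pm[S^2]$. Hence $\Delta y=\pm[S^2]$.

For $M=S^1\times S^2$, the loop product is the tensor product of the two loop products, and $\Delta$ obeys the Leibniz rule for cross products. Put $\mathbf 1=e(b_0\times y)$ and $v_n=e(a_n\times y)$. Then
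$$m\mathbf 1=\pm[M],\qquad mv_0=\pm a_0\times[S^2],\qquad mv_2=2b_2\times y\pm a_2\times[S^2].$$
Therefore
$$c_3(\mathbf 1,v_0,v_2)=\pm2v_2,\qquad c_{p,2}(v_2,\mathbf 1,\dots,\mathbf 1)=\pm s_2(v_2).$$

It remains to show that $s_2(v_2)\ne0$. Let $L_1$ be the component of loops winding once around $S^1$. We compute the coefficient of $\lambda_2(mv_2)$ in $H_0(L_1)\otimes H_0(L_1)$. It is the intersection number of $(\gamma,t)\mapsto(\gamma(0),\gamma(t))$ with the diagonal, near $t=\frac12$.

- For $b_2\times y$, the Thom class is pulled back along the map $M\times M\to S^1\times S^2\times S^2$ that subtracts the circle coordinates. The composite map does not depend on the parameter $r$ of $b_2$. So this class of degree $3$ comes from a two-dimensional space, and contributes $0$.
- For $a_2\times[S^2]$, the circle coordinate has one transverse zero. The sphere coordinate stays on the diagonal and contributes the Euler class of $TS^2$. The total is $\pm2$.

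Since $e$ is injective on $H_0(L_1)$, we get $s_2(v_2)\ne0$. Thus $s_2\circ c_3\ne0$ and $c_{p,2}\ne0$.

With three inputs, two outputs and $S=I$, relation (2) reads
$$s_2\big(c_3(x_1,x_2,x_3)\big)=\sum_{i<j}\pm\,c_{2,2}\big(c_2(x_i,x_j),x_k\big),\qquad\{i,j,k\}=\{1,2,3\}.$$
So $c_{2,2}=0$ is impossible in any solution of (1).

**Part 2.** Let $\ell=\operatorname{char}\Bbbk$ and $q\ge2$. Choose positive integers $n_1,\dots,n_p$ prime to $\ell$, with sum $n\ge\ell+q-1$. The product of the classes $me(a_{n_i})=n_ib_{n_i}$ is a nonzero multiple of $b_n$.

Write $n=k_1+\cdots+k_q$ with $k_1=\ell$ and all $k_j>0$. For the family $b_n$, the constraint defining $\lambda_q$ vanishes transversally at $t_j=k_j/n$. This is the only contribution with winding numbers $(k_1,\dots,k_q)$. Its output is the circle of tuples $(t\mapsto r+k_jt)_j$. The Künneth component of this circle in $H_1\otimes H_0^{\otimes(q-1)}$ is
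$$\pm\,b_\ell\otimes a_{k_2}\otimes\cdots\otimes a_{k_q}.$$

The Borel construction of the component with winding number $k>0$ is $B(\mathbb Z/k)$. So $e(a_k)\neq0$, and $e(b_\ell)$ generates $H_1(B(\mathbb Z/\ell);\Bbbk)=\Bbbk$. By (9), $c_{p,q}\ne0$. ∎
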